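\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\DI}{DI}
\DeclareMathOperator{\im}{Im}

\begin{document}

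\title{Cancellation in the Dirac index of $A_{\frq}(\lambda)$ modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong conjectured that the Dirac index of an irreducible unitary representation
vanishes as soon as the even and odd parts of its Dirac cohomology have a common
constituent. We prove this dichotomy for the weakly fair $A_{\frq}(\lambda)$ modules
of every equal rank linear simple Lie group, and we determine exactly which of them
exhibit cancellation. Apart from one configuration in split $F_4$, cancellation
always comes from a root subsystem of type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks when information is lost in passing from Dirac cohomology to the Dirac
index. The known instances of such a loss were found group by group, largely by computer.
We answer the question for all weakly fair $A_{\frq}(\lambda)$ modules at once, by a
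condition on root systems.

Let $G$ be a connected noncompact linear simple Lie group with Cartan involution $\theta$
and maximal compact subgroup $K$. We assume that $G$ and $K$ have the same rank. Write
$\frg=\frk+\frp$ for the complexified Cartan decomposition; a subscript $0$ indicates a
real Lie algebra. Fix a Cartan subalgebra $\frt_0$ of $\frk_0$. Let
$\Delta\supset\Delta_c$ be the root systems of $\frg$ and $\frk$, with Weyl groups
$W\supset W_K$. Fix $\Delta_c^+$, with half-sum $\rho_c$. Let $S=S^+\oplus S^-$ be the
spin module of the Clifford algebra $C(\frp)$, and let $\widetilde K$ be a connected
finite cover of $K$ which acts on $S$. The $\widetilde K$-type of highest weight $\gamma$
is denoted by $E_\gamma$.

For a $(\frg,K)$ module $\pi$, Parthasarathy's Dirac operator $D$ \cite{Pa} acts on
$\pi\otimes S$. Vogan's \emph{Dirac cohomology} is
$$
H_D(\pi)=\ker D/(\ker D\cap \im D)=H_D^+(\pi)\oplus H_D^-(\pi).
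$$
If $\pi$ has infinitesimal character $\Lambda$ and $E_\gamma$ occurs in $H_D(\pi)$, then
$\gamma+\rho_c\in W\Lambda$ by Huang and Pand\v zi\'c \cite{HP}. The irreducible unitary
$\pi$ with $H_D(\pi)\neq0$ form the \emph{Dirac series}. The \emph{Dirac index}
$$
\DI(\pi)=H_D^+(\pi)-H_D^-(\pi)
$$
is much easier to compute than $H_D(\pi)$. It determines $H_D(\pi)$ unless the two halves
share a $\widetilde K$-type, in which case we say that $\pi$ has \emph{cancellation}.

A Dirac series representation with cancellation was first found for split $F_4$ by
J.~Ding, Dong and Yang \cite{DDY}. Others appeared for $E_{6(2)}$ \cite{D21},
$E_{7(-5)}$ \cite{DDL} and $E_{8(-24)}$ \cite{DDDLY}, and among minimal representations
\cite{Zh}. In all of them the index is zero. Conjecture 1.4 of Dong \cite{D21} predicts
that this is a general law:
\begin{equation}\label{dichotomy}
\text{if $\pi$ has cancellation, then } \DI(\pi)=0.
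\end{equation}

Let $\frq=\frl+\fru$ be a $\theta$-stable parabolic subalgebra with $\frt\subset\frl$.
Let $L$ be its Levi subgroup and $\bbC_\lambda$ a unitary character of $L$. Choose
positive roots for $\frl$, with half-sum $\rho(\frl)$ and set of simple roots $\Pi_L$.
The module $A_{\frq}(\lambda)$ has infinitesimal character
\begin{equation}\label{Lambda}
\Lambda=\lambda+\rho(\fru)+\rho(\frl).
\end{equation}
It is \emph{weakly fair} if $\langle\lambda+\rho(\fru),\alpha\rangle\geq0$ for all roots
$\alpha$ of $\fru$. It is then unitary \cite{Vog84}, although it may be zero or
reducible. We write weights in the basis of fundamental weights, numbered as in Bourbaki.

\begin{thm}\label{thm-main}
Let $\pi=A_{\frq}(\lambda)$ be weakly fair, with $H_D(\pi)\neq0$. Consider the following
conditions.
\begin{itemize}
\item[(D)] There are $\beta,\beta'\in\Pi_L$ such that $\beta-\beta'$ is a sum of three
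mutually orthogonal roots, each of which is orthogonal to $\Lambda$.
\item[(F)] The algebra $\frg$ is of type $F_4$, $\Lambda$ is conjugate to $[1,0,1,0]$,
and $[\frl_0,\frl_0]$ is the split form $\mathfrak{sp}(6,\bbR)$ of $C_3$.
\end{itemize}
If \emph{(D)} or \emph{(F)} holds, then $H_D^+(\pi)\cong H_D^-(\pi)$. Otherwise
$H_D^+(\pi)$ and $H_D^-(\pi)$ have no $\widetilde K$-type in common. In particular, $\pi$
satisfies \eqref{dichotomy}.
\end{thm}

Dong \cite{D21} observed that cancellation appears to be tied to quaternionic real forms.
For $A_{\frq}(\lambda)$ modules we can name the groups.

\begin{cor}\label{cor-groups}
If a weakly fair $A_{\frq}(\lambda)$, or one of its irreducible constituents, has
cancellation, then $\frg_0$ is one of
$$
\mathfrak{so}(2p,2q)\ (p,q\geq2),\quad \mathfrak f_{4(4)},\quad \mathfrak e_{6(2)},\quad
\mathfrak e_{7(-5)},\quad \mathfrak e_{7(7)},\quad \mathfrak e_{8(-24)},\quad
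\mathfrak e_{8(8)}.
$$
In types $D$ and $E$, the dominant conjugate of $\Lambda$ must have coordinate $1$ at the
branch node and $0$ at its three neighbors. Conversely, each algebra in the list has a
linear group carrying a weakly fair $A_{\frq}(\lambda)$ with cancellation.
\end{cor}

The closest earlier results are the following. The Dirac cohomology of
$A_{\frq}(\lambda)$ with regular dominant parameter was found by Huang, Kang and
Pand\v zi\'c \cite{HKP}, and Dong and Huang \cite{DH} treated cohomological induction in
the weakly good range. In the weakly fair range, Dong and Wong computed the Dirac index
for $U(p,q)$ \cite{DW1} and for $Sp(2n,\bbR)$ and $SO^*(2n)$ \cite{DW2}; see also
\cite{MPV}. The paper \cite{DW2} also relates cancellation to the parities of the spin
lowest $K$-types. Theorem \ref{thm-main} requires no knowledge of $K$-types. It applies
in all ranks, and also to $E_{8(8)}$, whose Dirac series was recently listed in
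\cite{DDLW}.

We do not prove Dong's conjecture in full. Theorem \ref{thm-main} settles it for every
irreducible weakly fair $A_{\frq}(\lambda)$, and for every irreducible constituent of one
satisfying neither (D) nor (F). It leaves open the individual constituents of a reducible
module satisfying (D) or (F). It also leaves open the Dirac series that occur in no
weakly fair $A_{\frq}(\lambda)$. Such representations exist; see Example \ref{exam-E8}.

Section \ref{sec-pre} collects the tools. Section \ref{sec-HD} expresses the two halves
of $H_D(A_{\frq}(\lambda))$ through the Weyl group. Section \ref{sec-structure} studies
the position of $\Pi_L$ relative to the walls containing $\Lambda$. Section
\ref{sec-proof} proves the dichotomy, and Section \ref{sec-examples} contains examples.

\section{Preliminaries}\label{sec-pre}

Let $B$ be the Killing form. We normalize Clifford algebras by $Y^2=B(Y,Y)$. The other
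common convention multiplies $D$ by a non-zero scalar and gives the same cohomology.
Tensor products of Clifford algebras and of spin modules are $\bbZ/2\bbZ$-graded.
Put $\frm=\frl\cap\frk$, and let $F_\mu$ be the irreducible $\frm$ module with highest
weight $\mu$.

\subsection{The cubic Dirac operator}
Let $\fra\supset\frb$ be two of the algebras $\frg,\frk,\frl,\frm$. Take an orthonormal
basis $\{Y_i\}$ of the orthogonal complement of $\frb$ in $\fra$, and let $S_{\fra,\frb}$
be the spin module of this complement. Kostant's operator is
$$
D_{\fra,\frb}=\sum_i Y_i\otimes Y_i+1\otimes v,\qquad
v=-\frac1{12}\sum_{i,j,k}B(Y_i,[Y_j,Y_k])\,Y_iY_jY_k.
$$
For a symmetric pair $v=0$, and $D_{\frg,\frk}=D$. Let $C_{\fra}$ be the Casimir element
of $\fra$, shifted so that it acts by $\|\mu\|^2$ at infinitesimal character $\mu$. We use
four known facts.
\begin{itemize}
\item[(a)] $D_{\fra,\frb}^2=C_{\fra}-C_{\frb}$, with $\frb$ acting diagonally \cite{Ko}.
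\item[(b)] If $\fra\supset\frb\supset\frc$, then
$D_{\fra,\frc}=D_{\fra,\frb}+D_{\frb,\frc}$, where $\frb$ acts diagonally in the second
term \cite{HPR}.
\item[(c)] We have $S_{\frg,\frl}=\bigwedge\fru\otimes\bbC_{-\rho(\fru)}$. For a $\frg$
module $N$, the operator $D_{\frg,\frl}$ on $N\otimes S_{\frg,\frl}$ is a non-zero
multiple of the $\fru$-homology differential, plus an operator raising the exterior
degree by one \cite{HPR}.
\item[(d)] $D_{\frk,\frm}$ is semisimple on $E_\gamma\otimes S_{\frk,\frm}$. Its kernel is
the sum of the $F_{\sigma(\gamma+\rho_c)-\rho(\frm)}$, over those $\sigma\in W_K$ for
which $\sigma(\gamma+\rho_c)$ is $\frm$-dominant. The summand for $\sigma$ has parity
$\sgn\sigma$ \cite{Ko}.
\end{itemize}
Similarly, by \cite{Pa}, $S_{\frl,\frm}$ is the sum of the $F_{w\rho(\frl)-\rho(\frm)}$,
over those $w$ in the Weyl group $W_L$ of $\frl$ for which $w\rho(\frl)$ is
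$\frm$-dominant. The summand for $w$ has parity $\sgn w$. All parities are understood
up to one fixed labeling of the two halves of each spin module.

\subsection{Cohomological induction}
Put $s=\dim(\fru\cap\frk)$ and
$$
N=U(\frg)\otimes_{U(\overline{\frq})}\bbC_{\lambda+2\rho(\fru)}.
$$
This module has infinitesimal character $\Lambda$ and finite $\frm$-multiplicities, and it
is free of rank one over $U(\fru)$. Let $\Gamma^j$ be the derived Zuckerman functors from
$L\cap K$ to $K$. By \cite{Vog84} and the duality between the Zuckerman and Bernstein
functors \cite{KV}, in the weakly fair range
\begin{equation}\label{vanishing}
\Gamma^s(N)=A_{\frq}(\lambda),\qquad \Gamma^j(N)=0\quad (j\neq s).
\end{equation}
The functors $\Gamma^j$ commute with tensoring by finite-dimensional $\widetilde K$
modules, and the action of $\frg$ on $\Gamma^j(N)$ is induced by the $\frk$-map
$\frg\otimes N\to N$ (see \cite{KV}). Hence there are isomorphisms
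\begin{equation}\label{Zuckerman}
\Hom_{\widetilde K}(E_\gamma,\Gamma^j(N)\otimes S)\cong
H^j(\frk,\frm;\Hom(E_\gamma,N\otimes S)),
\end{equation}
under which the Dirac operator of $\Gamma^j(N)$ is induced by that of $N$.

\subsection{A perturbation lemma}

\begin{lemma}\label{lemma-perturb}
Let $V$ be a finite-dimensional space with compatible gradings by $\bbZ$ and by
$\bbZ/2\bbZ$. Let $d=d_1+d_0+d_{-1}+\cdots$ be an odd operator with $d^2=0$, where $d_k$
has $\bbZ$-degree $k$. If $\mathcal H=H(V,d_1)$ is concentrated in one $\bbZ$-degree,
then $H(V,d)\cong H(\mathcal H,d_0)$ as $\bbZ/2\bbZ$-graded spaces.
\end{lemma}

\begin{proof}
Choose a homogeneous splitting of the complex $(V,d_1)$. It gives an inclusion
$\iota:\mathcal H\to V$, a projection $P:V\to\mathcal H$, and an odd homotopy $h$ of
degree $-1$ with $d_1h+hd_1=1-\iota P$. Put $e=d-d_1$. The operator $he$ lowers degree,
so it is nilpotent. By the homological perturbation lemma, $(V,d)$ is homotopy equivalent
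to $\mathcal H$ with the differential $\sum_{n\geq0}Pe(-he)^n\iota$. Every homogeneous
part of this sum other than $Pd_0\iota$ has negative degree, and so vanishes on
$\mathcal H$.
\end{proof}

\section{Dirac cohomology of $A_{\frq}(\lambda)$}\label{sec-HD}

Call $w\in W_L$ \emph{regular} if no compact root is orthogonal to $w\Lambda$. In that
case a unique $\sigma_w\in W_K$ makes $\sigma_ww\Lambda$ dominant for $\Delta_c^+$. Set
$$
\gamma(w)=\sigma_ww\Lambda-\rho_c,\qquad \epsilon(w)=\sgn(\sigma_ww).
$$
These notions depend only on the coset $W_{\frm}w$, where $W_{\frm}$ is the Weyl group of
$\frm$.

\begin{prop}\label{prop-HD}
If $A_{\frq}(\lambda)$ is weakly fair, then for a suitable labeling of $S^{\pm}$,
$$
H_D^{\pm}(A_{\frq}(\lambda))\cong\bigoplus E_{\gamma(w)},
$$
where the sum is over the regular cosets $W_{\frm}w$ with $\epsilon(w)=\pm1$.
\end{prop}

The difference of these two formulas is the familiar index formula, but we need each half
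separately. The proof uses the relation between the cubic Dirac operator and the
Chevalley--Eilenberg differential found by Alekseev and Meinrenken \cite{AM}. It is in
the spirit of the Dirac induction of Pand\v zi\'c and Renard \cite{PR}.

\begin{proof}
Fix $E=E_\gamma$. If $\|\gamma+\rho_c\|\neq\|\Lambda\|$, then $E$ occurs on neither side,
by (a). So assume that the norms are equal. Identify
$S_{\frg,\frm}=S\otimes S_{\frk,\frm}$, and consider the finite-dimensional space
$$
V=\Hom_{\frm}(E\otimes S_{\frk,\frm},\,N\otimes S_{\frg,\frm}),\qquad
df=D_{\frg,\frm}f-(-1)^{|f|}fD_{\frk,\frm}.
$$
Here $|f|$ is the parity of $f$. By (a),
$$
d^2f=D_{\frg,\frm}^2f-fD_{\frk,\frm}^2=(\|\Lambda\|^2-\|\gamma+\rho_c\|^2)f=0.
$$
We compute $H(V,d)$ in two ways.

\emph{First computation.} Let $\frr$ be the orthogonal complement of $\frm$ in $\frk$,
with orthonormal basis $\{Y_i\}$. Since
${\rm End}(S_{\frk,\frm})=C(\frr)\cong\bigwedge\frr$, we have
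$$
V\cong\bigl(\Hom(E,N\otimes S)\otimes{\textstyle\bigwedge}\frr\bigr)^{\frm}.
$$
Grade $V$ by exterior degree, and write $D_{\frg,\frm}=D+D_{\frk,\frm}$ by (b). Left
multiplication by $Y_i$ on $C(\frr)$ is exterior multiplication plus contraction. Right
multiplication, taken with the parity sign, is exterior multiplication minus contraction.
The supercommutator with the cubic element $v$ has parts of degree $1$ and $-3$. Its part
of degree $1$ is the derivation
$$
Y\longmapsto-\frac12\sum_{j,k}B(Y,[Y_j,Y_k])\,Y_j\wedge Y_k .
$$
Thus $d=d_1+d_0+d_{-1}+d_{-3}$, where $d_0$ is the Dirac operator of $N$. Up to a sign on
the summand involving $S^-$, the operator $d_1$ is the differential computing
$H^*(\frk,\frm;\Hom(E,N\otimes S))$. By \eqref{vanishing} and \eqref{Zuckerman}, its
cohomology lies in degree $s$. Lemma \ref{lemma-perturb} gives
\begin{equation}\label{first}
H(V,d)\cong\Hom_{\widetilde K}(E,H_D(A_{\frq}(\lambda))),
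\end{equation}
with parity shifted by $s$.

\emph{Second computation.} Put $Rf=-(-1)^{|f|}fD_{\frk,\frm}$. This operator anticommutes
with $f\mapsto D_{\frg,\frm}f$. By (d), $E\otimes S_{\frk,\frm}$ is the direct sum of the
kernel and the image of $D_{\frk,\frm}$. On the summand of $V$ belonging to the image, $R$
is invertible and $dR^{-1}+R^{-1}d=2$. That summand is therefore acyclic, and we may
replace $V$ by
$$
\Hom_{\frm}(\ker D_{\frk,\frm},\,N\otimes S_{\frg,\frl}\otimes S_{\frl,\frm}),
\qquad d=D_{\frg,\frl}+D_{\frl,\frm}.
$$
Grade this space by minus the degree in $\bigwedge\fru$. By (c), the part of $d$ of degree
$1$ computes $\fru$-homology. Since $N$ is free over $U(\fru)$, this homology is
$\bbC_{\lambda+2\rho(\fru)}$, in degree zero.

The part of $d$ of degree $0$ is $D_{\frl,\frm}$. It acts by zero on
$\bbC_{\lambda+\rho(\fru)}\otimes S_{\frl,\frm}$, because it has no cubic term and
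$\frl\cap\frp\subset[\frl,\frl]$. By Lemma \ref{lemma-perturb},
\begin{equation}\label{second}
H(V,d)\cong
\Hom_{\frm}(\ker D_{\frk,\frm},\,\bbC_{\lambda+\rho(\fru)}\otimes S_{\frl,\frm}).
\end{equation}
Now $\lambda+\rho(\fru)+w\rho(\frl)=w\Lambda$ for $w\in W_L$. So \eqref{second} has a
basis indexed by the pairs $(\sigma,w)\in W_K\times W_L$ for which
$\sigma(\gamma+\rho_c)=w\Lambda$ and this weight is $\frm$-dominant. The basis vector for
$(\sigma,w)$ has parity $\sgn(\sigma w)$, up to a shift independent of $\gamma$. These
pairs correspond to the regular cosets with $\gamma(w)=\gamma$. Comparison with
\eqref{first} completes the proof.
\end{proof}

\section{The structure of the singular roots}\label{sec-structure}

From now on we assume $H_D(A_{\frq}(\lambda))\neq0$, so that regular elements exist.
Since $G$ is linear, $\Lambda$ is integral. Choose a set $\Pi$ of simple roots of $\Delta$
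for which $\Lambda$ is dominant. It need not contain $\Pi_L$. Put
$$
Z=\{a\in\Pi\mid\langle\Lambda,a\rangle=0\}.
$$
If $w$ is regular, then $wa$ is noncompact for every $a\in Z$. No two elements $a,b$ of
$Z$ are adjacent, since otherwise $w(a+b)$ would be a compact root orthogonal to
$w\Lambda$. Hence the stabilizer of $\Lambda$ in $W$ consists of the products
$s_J=\prod_{a\in J}s_a$ with $J\subset Z$.

\subsection{Odd pairs}
By \eqref{Lambda}, $\langle\Lambda,\beta^\vee\rangle=1$ for $\beta\in\Pi_L$. Therefore
$$
\beta^\vee=\alpha^\vee+\sum_{a\in Z}n_a(\beta)\,a^\vee,\qquad n_a(\beta)\geq0,
$$
for a unique $\alpha\in\Pi\setminus Z$, and $\langle\Lambda,\alpha^\vee\rangle=1$. We say
that $\beta$ \emph{lies over} $\alpha$. As $s_a\beta^\vee$ is again a positive coroot, we
have
\begin{equation}\label{range}
0\leq n_a(\beta)\leq-\langle a,\alpha^\vee\rangle .
\end{equation}
Thus $\beta$ belongs to the subsystem $\Phi_\alpha$ generated by $\alpha$ and its
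neighbors in $Z$.

Two roots $\beta,\beta'\in\Pi_L$ form an \emph{odd pair} if they lie over the same
$\alpha$ and their coroots have heights of different parity. Heights are taken with
respect to $\Pi$.

\begin{lemma}\label{lemma-odd}
An odd pair $\beta,\beta'$ over $\alpha$ is of one of the following two types.
\begin{itemize}
\item[$(D_4)$] $\Phi_\alpha$ is of type $D_4$, with central node $\alpha$ and outer nodes
$a,b,c$. Moreover $\beta-\beta'=\pm a\pm b\pm c$ and $\beta+\beta'=2\alpha+a+b+c$.
\item[$(C_3)$] $\Phi_\alpha$ is of type $C_3$, with simple roots $b=e_1-e_2$,
$\alpha=e_2-e_3$, $a=2e_3$. Moreover $\{\beta,\beta'\}=\{e_1\pm e_3,\,e_2\mp e_3\}$, and
no other element of $\Pi_L$ lies over $\alpha$.
\end{itemize}
In both cases $\delta=\beta+\beta'$ is a root of $\frl$.
\end{lemma}

\begin{proof}
The set $\Pi_L$ is part of some simple system of $\Delta$. Hence every root in its span is
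a root of $\frl$, and $\beta^\vee-\beta'^\vee$ is not a multiple of a coroot. So
$n_a(\beta)\neq n_a(\beta')$ for at least two $a\in Z$. It follows that $\Phi_\alpha$ has
type $A_3$, $B_3$, $C_3$ or $D_4$, with $\alpha$ as its interior node.

Outside type $C_3$, all the coefficients in \eqref{range} are $0$ or $1$. The number of
coefficients which differ is then odd and at least two, hence three. This gives $(D_4)$.

In type $C_3$ we have $n_b\leq1$ and $n_a\leq2$. Both coefficients differ, and the total
difference is odd. So the values of $n_a$ are $0$ and $2$, which gives the stated roots.
If a third element of $\Pi_L$ lay over $\alpha$, the three would span $\Phi_\alpha$. Then
$a$ would be a root of $\frl$, whereas no root of $\frl$ is orthogonal to $\Lambda$.
\end{proof}

For a pair of type $(C_3)$ we record that
\begin{equation}\label{C3}
\beta-\beta'=\pm a\pm b,\qquad \beta^\vee-\beta'^\vee=\pm2a^\vee\pm b^\vee .
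\end{equation}

Condition (D) is equivalent to the existence of a pair of type $(D_4)$. Indeed, the roots
orthogonal to $\Lambda$ are those in $\pm Z$. So (D) forces $\beta$ and $\beta'$ to lie
over the same node, and that node to have three neighbors in $Z$. Then $\Phi_\alpha$ is
of type $D_4$, and the pair is odd. The converse is contained in Lemma \ref{lemma-odd}.

\subsection{Cancellation produces an odd pair}
Let $Q^\vee$ be the coroot lattice. Choose $H\in\frt$ such that $\alpha(H)$ is an even
integer for compact roots $\alpha$ and an odd integer for noncompact ones. The formula
$s_\alpha H=H-\alpha(H)\alpha^\vee$ shows that $W_K$ fixes $H$ modulo $2Q^\vee$. In fact
\begin{equation}\label{stabilizer}
W_K=\{\sigma\in W\mid \sigma H\equiv H \bmod 2Q^\vee\},
\end{equation}
because the stabilizer of $H/2$ in the affine Weyl group $W\ltimes Q^\vee$ is generated
by reflections. If $w$ is regular, then $a(w^{-1}H)$ is odd for all $a\in Z$.

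\begin{lemma}\label{lemma-relation}
Suppose that $A_{\frq}(\lambda)$ has cancellation. Then there are regular elements
$w_1,w_2$, a subset $J\subset Z$ of odd cardinality, and integers $c_\beta$ such that the
elements $H_k=w_k^{-1}H$ satisfy
\begin{equation}\label{relation}
H_2-H_1=\sum_{\beta\in\Pi_L}c_\beta\beta^\vee
\equiv-\sum_{a\in J}a(H_1)\,a^\vee \pmod{2Q^\vee}.
\end{equation}
If $W_K$ fixes $H$ itself, the congruence is an equality. In any case, there is an odd
pair $\beta,\beta'$ with both $c_\beta$ and $c_{\beta'}$ odd.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-HD} there are regular $w_1,w_2$ with $\gamma(w_1)=\gamma(w_2)$
and $\epsilon(w_1)=-\epsilon(w_2)$. The element $(\sigma_{w_1}w_1)^{-1}\sigma_{w_2}w_2$
fixes $\Lambda$ and has sign $-1$. So it equals $s_J$ with $|J|$ odd. Modulo $2Q^\vee$,
$$
H_2\equiv(\sigma_{w_2}w_2)^{-1}H=s_J(\sigma_{w_1}w_1)^{-1}H\equiv s_JH_1
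=H_1-\sum_{a\in J}a(H_1)\,a^\vee ,
$$
with equality throughout if $W_K$ fixes $H$. Since $H_2\in W_LH_1$, the difference
$H_2-H_1$ lies in the coroot lattice of $\frl$. This proves \eqref{relation}.

Take $\alpha\in\Pi\setminus Z$ and compare the coefficients of $\alpha^\vee$ in
\eqref{relation}. We find that an even number of the $\beta$ lying over $\alpha$ have
$c_\beta$ odd. If no two roots with odd coefficients formed an odd pair, then
$\sum c_\beta\beta^\vee$ would have even height. But the right side of \eqref{relation}
has odd height.
\end{proof}

\section{The dichotomy}\label{sec-proof}

We first show that (D) and (F) each give a sign-reversing involution on the regular
cosets. We then show that no other configuration allows cancellation.

\subsection{Condition (D)}\label{sec-D}
Take a pair of type $(D_4)$, and let $w$ be any regular element. The roots $wa,wb,wc$ are
noncompact. So is $w\delta$, because $\delta=2\alpha+a+b+c$.

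The roots $a,b,c,\delta$ are mutually orthogonal. Apart from these and their negatives,
the roots of $\Phi_\alpha$ are the sixteen vectors $\frac12(\pm a\pm b\pm c\pm\delta)$.
Changing one sign changes the image under $w$ by a noncompact root. Hence the compact
roots of $w\Phi_\alpha$ come from the eight sign patterns in one parity class. They form a
system of type $4A_1$.

Let $z=s_\delta s_as_bs_c$. It acts by $-1$ on the span of $\Phi_\alpha$ and trivially on
the orthogonal complement. Therefore $wzw^{-1}$ is the product of the reflections in four
orthogonal compact roots. It lies in $W_K$ and has sign $+1$. Moreover
$$
ws_\delta\Lambda=wz\Lambda=(wzw^{-1})\,w\Lambda .
$$
Thus $ws_\delta\in W_L$ is regular, with $\gamma(ws_\delta)=\gamma(w)$ and
$\epsilon(ws_\delta)=-\epsilon(w)$. By Proposition \ref{prop-HD}, right multiplication by
$s_\delta$ matches the summands of $H_D^+$ with those of $H_D^-$.

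\subsection{Condition (F)}\label{sec-F}
Here $Z=\{a,b\}$, with $a=\alpha_2$ long and $b=\alpha_4$ short. Write
$$
\Pi_L=\{\beta,\beta',\eta\},\qquad
\beta=\varepsilon_1-\varepsilon_2,\quad \beta'=\varepsilon_2-\varepsilon_3,\quad
\eta=2\varepsilon_3 .
$$
A root lying over $\alpha_1$ equals $\alpha_1$ or $\alpha_1+\alpha_2$, and so is long.
Hence the adjacent short roots $\beta,\beta'$ lie over $\alpha_3$. In the coordinates of
Lemma \ref{lemma-odd} they are among $e_1\pm e_3$ and $e_2\pm e_3$. Since they are
adjacent, they form a pair of type $(C_3)$. By \eqref{C3}, the coroot of
$\delta=\varepsilon_1-\varepsilon_3$ satisfies $\delta^\vee\equiv b^\vee$ modulo
$2Q^\vee$.

Let $t=s_{2\varepsilon_1}s_{2\varepsilon_3}\in W_L$. Take any regular $w$ and put
$H'=w^{-1}H$. The long roots of $\mathfrak{sp}(6,\bbR)$ are all noncompact, so each
$2\varepsilon_k(H')$ is odd. Modulo $2Q^\vee$ we obtain
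$$
tH'\equiv H'+(2\varepsilon_1)^\vee-(2\varepsilon_3)^\vee=H'+\delta^\vee
\equiv H'+b^\vee\equiv s_bH'.
$$
By \eqref{stabilizer}, the element $\sigma=wts_bw^{-1}$ lies in $W_K$. It has sign $-1$,
and $wt\Lambda=\sigma w\Lambda$. Since $\sgn t=1$, the element $wt$ is regular, with
$\gamma(wt)=\gamma(w)$ and $\epsilon(wt)=-\epsilon(w)$. Again $H_D^+\cong H_D^-$.

\subsection{Proof of Theorem \ref{thm-main}}
Suppose that $A_{\frq}(\lambda)$ has cancellation and that (D) fails. We must prove (F).
By Lemmas \ref{lemma-odd} and \ref{lemma-relation}, there is a pair $\beta,\beta'$ of type
$(C_3)$, over some node $\alpha$, with $c_\beta$ and $c_{\beta'}$ odd. So $\frg$ is of
type $C_n$ or $F_4$.

\emph{Type $C_n$.} The root $w_1a$ is long and noncompact, so
$\frg_0=\mathfrak{sp}(2n,\bbR)$. We may therefore apply Lemma \ref{lemma-relation} with
$H$ in the center of $\frk$, taking the values $\pm1$ on the noncompact roots. Then
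\eqref{relation} is an equality.

Only $\beta$ and $\beta'$ lie over $\alpha$, so comparing the coefficients of
$\alpha^\vee$ gives $c_{\beta'}=-c_\beta$. The long simple root $a$ has no neighbor other
than $\alpha$. By \eqref{C3}, the coefficient of $a^\vee$ in $H_2-H_1$ is therefore
$\pm2c_\beta$. On the right side of \eqref{relation} it is $0$ or $\pm1$. So $c_\beta=0$,
although $c_\beta$ is odd. This case cannot occur.

\emph{Type $F_4$.} Now $\alpha=\alpha_3$ and $Z=\{\alpha_2,\alpha_4\}$. Since $\Lambda$ is
singular, $\frl\neq\frg$. Thus $\Pi_L$ is $\{\beta,\beta'\}$ or $\{\beta,\beta',\eta\}$,
with $\eta$ lying over $\alpha_1$.

In the second case $\Lambda=[1,0,1,0]$, and $\eta$ is $\alpha_1$ or $s_a\alpha_1$. Its
pairings with $\beta^\vee$ and $\beta'^\vee$ are $0$ and $-2$ in some order, so $\frl$ is
of type $C_3$. Comparing the coefficients of $\alpha_1^\vee$ in \eqref{relation} shows
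that $c_\eta$ is even. In both cases, therefore,
\begin{equation}\label{F4}
H_2\equiv H_1+\delta^\vee \quad\text{modulo twice the coroot lattice of }\frl .
\end{equation}
Also $\delta(H_1)\equiv(\beta-\beta')(H_1)\equiv a(H_1)+b(H_1)\equiv0$ modulo $2$, by
\eqref{C3}.

Describe $H_1$ by a triple $(h_1,h_2,h_3)$ with $\beta(H_1)=h_1-h_2$ and
$\beta'(H_1)=h_2-h_3$. If $\frl$ is of type $A_2$, choose the $h_k$ to be integers. If it
is of type $C_3$, take $h_k=\varepsilon_k(H_1)$ in the notation of Section \ref{sec-F}.
The $h_k$ are then all in $\bbZ$ or all in $\bbZ+\frac12$.

Suppose that they are integers. The group $W_L$ acts on the triple by permutations, and
in type $C_3$ also by sign changes. So it preserves the number of odd entries. But
$h_1\equiv h_3$ modulo $2$, and \eqref{F4} reverses the parities of exactly these two
entries. The number of odd entries thus changes by two, contradicting $H_2\in W_LH_1$.

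Hence $\frl$ is of type $C_3$ and the $h_k$ lie in $\bbZ+\frac12$. The long roots of
$\frl$ are then noncompact, so $[\frl_0,\frl_0]\cong\mathfrak{sp}(6,\bbR)$. This is (F).
\hfill\qed

\begin{rmk}
The weakly fair hypothesis entered only through \eqref{vanishing}. Theorem \ref{thm-main}
holds for every $\lambda$ satisfying \eqref{vanishing}, whether or not the module is
unitary.
\end{rmk}

\subsection{Proof of Corollary \ref{cor-groups}}
A weakly fair $A_{\frq}(\lambda)$ is unitary, hence the direct sum of its constituents. If
one of them has cancellation, so does the sum, and (D) or (F) holds.

In case (F) there is a noncompact long root, so $\frg_0=\mathfrak f_{4(4)}$. In case (D),
$\frg$ is of type $D$ or $E$, and Lemma \ref{lemma-odd} gives the coordinates of
$\Lambda$. By Section \ref{sec-D}, the noncompact root $wa$ lies in the span of the
compact roots. So $\frg_0$ is not of Hermitian type. The noncompact, non-Hermitian, equal
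rank real forms of types $D$ and $E$ are exactly those in the list. The converse is
proved in Examples \ref{exam-DE} and \ref{exam-F4}. \hfill\qed

\section{Examples}\label{sec-examples}

In the first two examples we take $G$ inside the simply connected complex group. Every
integral weight orthogonal to the roots of $\frl$ then gives a unitary character of $L$.

\begin{example}\label{exam-DE}
Let $\frg_0$ be an algebra of type $D$ or $E$ from Corollary \ref{cor-groups}. It has a
simple system $\Pi$ in which the three neighbors $a,b,c$ of the branch node $\alpha$ are
noncompact:
\begin{itemize}
\item[$\bullet$] For $\mathfrak{so}(2p,2q)$, let the last four coordinates belong
alternately to the two factors of $\frk$.
\item[$\bullet$] For $\mathfrak e_{7(7)}$ and $\mathfrak e_{8(8)}$, take all simple roots
noncompact.
\item[$\bullet$] For the three quaternionic forms, use the grading given by
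$H=\alpha^\vee$.
\end{itemize}
Let $\Lambda$ have coordinate $0$ at $a,b,c$ and $1$ elsewhere. Let $\frl$ have the simple
roots $\beta=\alpha$ and $\beta'=\alpha+a+b+c$, so that $\rho(\frl)=\delta$. The weight
$\Lambda-\delta$ is orthogonal to $\Phi_\alpha$ and positive on the remaining positive
roots. Choose $\fru$ containing those remaining roots, and put
$\lambda=\Lambda-\delta-\rho(\fru)$. Then $A_{\frq}(\lambda)$ is weakly fair, the identity
element is regular, and (D) holds. Therefore $H_D^+\cong H_D^-\neq0$. \hfill\qed
\end{example}

\begin{example}\label{exam-F4}
For $\mathfrak f_{4(4)}$, take all simple roots noncompact and $\Lambda=[1,0,1,0]$. The
roots
$$
\alpha_3,\qquad \alpha_2+\alpha_3+\alpha_4,\qquad \alpha_1
$$
are the simple roots of a Levi subalgebra of type $C_3$, and $\Lambda$ takes the value $1$
on their coroots. The long root $\alpha_1$ is noncompact, so the real form is
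$\mathfrak{sp}(6,\bbR)$. The center of $\frl$ is one-dimensional, so one of the two
choices of $\fru$ makes $\lambda=\Lambda-\rho(\frl)-\rho(\fru)$ weakly fair. The identity
element is regular and (F) holds. Again $H_D^+\cong H_D^-\neq0$. \hfill\qed
\end{example}

\begin{example}\label{exam-E8}
For either noncompact form of $E_8$, a constituent of a weakly fair $A_{\frq}(\lambda)$
can have cancellation only if its infinitesimal character has the form
$$
[*,0,0,1,0,*,*,*].
$$
The tables of \cite{DDDLY} contain fifteen fully supported Dirac series of $E_{8(-24)}$
with cancellation. Twelve of them have infinitesimal character $[1,0,0,1,0,1,1,1]$, a
concentration which is pointed out there. This is the only infinitesimal character of the
above form in those tables, and it is the one used in Example \ref{exam-DE}.

The other three have infinitesimal characters
$$
[1,1,1,0,1,0,1,1],\qquad [1,1,1,0,1,1,0,1],\qquad [1,1,1,0,1,1,1,1],
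$$
and KGB elements $54724$, $52964$ and $67078$. The last is the minimal representation. By
Corollary \ref{cor-groups}, none of the three occurs in any weakly fair
$A_{\frq}(\lambda)$. \hfill\qed
\end{example}

\end{document}
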